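\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp Tails for the Gradient Flow Allocation to Random Complex Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient flow of the potential of the Gaussian entire function divides the plane into basins of area $\pi$, one for each zero. Nazarov, Sodin and Volberg showed that the probability that a basin has diameter larger than $R$ lies between $\exp(-CR(\log R)^{3/2})$ and $\exp(-cR(\log R)^{1/2})$. We close this gap: the power $3/2$ is the correct one. We also find the cost of a tentacle of given area. The probability that area $e^{-s}$ of a basin lies at distance more than $R$ from its zero is $\exp(-(\frac{5\sqrt{10}}{6\pi}+o(1))R^4s^{-3/2})$ when $\log R\ll s\ll R^2/\log R$. At $s\asymp R^2/\log R$ there is a phase transition, beyond which the order of the cost no longer depends on $s$.

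As a consequence we identify the exact constant in the $\exp(-R^{8/5})$ tail of the distance from a point to the zero that it is allocated to.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main results}

Let $\xi_0,\xi_1,\ldots$ be independent standard complex Gaussian variables. The {\bf Gaussian entire function} and its {\bf potential} are
\[
f(z)=\sum_{k\ge0}\xi_k\frac{z^k}{\sqrt{k!}},\qquad U(z)=\log|f(z)|-\tfrac12|z|^2 .
\]
The law of $U$ is invariant under translations and rotations. A {\bf gradient curve} is a piece of a trajectory of the flow
\[
\dot z=-\nabla U(z),
\]
and the {\bf basin} $B(a)$ of a zero $a$ of $f$ is the open set consisting of $a$ and the points which flow into $a$. This allocation was proposed by Sodin and Tsirelson \cite{ST}. Nazarov, Sodin and Volberg \cite{NSV} proved that, almost surely, every basin is bounded and has area $\pi$, and the basins cover the plane up to a null set. We write $\psi(z)$ for the zero whose basin contains $z$, and set
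\[
X:=\diam B(\psi(0)),\qquad Y:=|\psi(0)|.
\]
The two tail estimates of \cite{NSV} state that for large $R$
\begin{align}
e^{-CR(\log R)^{3/2}}\le{}&\P(X>R)\le e^{-cR(\log R)^{1/2}},\label{nsv1}\\
e^{-CR^{8/5}}\le{}&\P(Y>R)\le e^{-cR^{8/5}}.\label{nsv2}
\end{align}
We are not aware of a later improvement of either. The bounds in \eqref{nsv1} leave the order of $\log\P(X>R)$ undetermined, and our first result settles it.

\begin{theorem}\label{diam_thm}
There exist $C,c>0$ such that for all large $R$
\[
e^{-CR(\log R)^{3/2}}\le\P(X>R)\le e^{-cR(\log R)^{3/2}}.
\]
\end{theorem}

A basin with a large diameter typically owes it to a very thin tentacle. For the gravitational allocation to Poisson points in dimensions $d\ge3$ \cite{CPPR1}, Chatterjee, Peled, Peres and Romik \cite{CPPR2} showed that the tails of both the diameter and the allocation distance can be read off from one quantity, the volume of the part of a cell lying far from its center. They found the exponents governing this volume. We follow their approach, and for random zeros we are able to reach the constant in front of the power as well. Let $D(w,r)$ be the closed disc of radius $r$ around $w$, and let
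\[
Z_R:=\area\big(B(\psi(0))\setminus D(\psi(0),R)\big).
\]

\begin{theorem}\label{main_thm}
(a) If $s=s(R)$ satisfies $s/\log R\to\infty$ and $s\log R/R^2\to0$, then as $R\to\infty$
\[
\P(Z_R>e^{-s})=\exp\Big(-\Big(\frac{5\sqrt{10}}{6\pi}+o(1)\Big)\frac{R^4}{s^{3/2}}\Big).
\]
(b) There exists $c>0$, and for each $b>0$ there exists $C(b)$, such that for $R\ge C(b)$ and $bR^2/\log R\le s\le\infty$
\[
e^{-C(b)R(\log R)^{3/2}}\le \P(Z_R>e^{-s})\le e^{-cR(\log R)^{3/2}}.
\]
\end{theorem}

The two parts reflect two different costs. To carry area $e^{-s}$ over distance $R$, the flow must make the trip in time about $s/2$. This requires a {\bf valley}, a curve along which $U$ descends to a depth of order $R^2/s$. The valley accounts for part (a). For very thin tentacles a shallow valley would be enough. But then the flow must stay slow for a long distance without ever stopping, so the force has to be {\bf tuned} to polynomial precision along the entire curve. Tuning costs as much as a valley of depth $\log R$, and it accounts for part (b).

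Balancing the area of a tentacle against its cost gives the sharp form of \eqref{nsv2}.

\begin{theorem}\label{dist_thm}
As $R\to\infty$,
\[
\P(Y>R)=\exp\Big(-\Big(\frac53\Big(\frac{125}{8\pi^2}\Big)^{1/5}+o(1)\Big)R^{8/5}\Big).
\]
\end{theorem}

We do not determine the constant in Theorem~\ref{diam_thm}, nor the asymptotics of $\P(Z_R>e^{-s})$ for $s=O(\log R)$.

\subsection{Sketch of the proofs}

The scheme is that of \cite{CPPR2}, parts of which go back to \cite{NSV}. Liouville's theorem converts the area of a tentacle into a travel time, and the travel time forces a drop in the potential. Lower bounds come from a tube which the backward flow cannot leave, together with a small ball estimate that silences the noise in the tube. In \cite{CPPR2} the price of controlling the force to polynomial precision appears only in the lower bounds. The main new point here is that every long gradient curve has to pay this price.

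\subsubsection*{Upper bounds}

{\bf Tuning:} The function $e^U$ is monotone along a gradient curve, and it is very unlikely to exceed $R^{0.51}$. So its gradient is polynomially small along most of a curve of diameter $R$. The length of this gradient is the modulus of a \emph{complex} Gaussian field $G$. Requiring $|G|\le\eps$ at a point of the curve imposes two real conditions, whereas the position of the curve supplies only one free real parameter. Each sample point therefore gains a negative power of $R$. A determinant estimate shows that we may take about $\log R$ sample points in each piece of length $\sqrt{\log R}$. The total cost is $(R/\sqrt{\log R})\cdot(\log R)^2$.

{\bf Valleys:} A valley of depth $m$ was shown in \cite{NSV} to cost at least $cm^{3/2}$ per unit length. We need the exact constant, which is $\frac8{3\pi}$. We sample $f$ along the valley and bound the covariance determinant from below by a Vandermonde determinant, a device used by Nishry \cite{N} for the hole probability. Adding auxiliary points turns its logarithm into an electrostatic energy, in the spirit of \cite{GN}. Thomson's principle then shows that no valley is cheaper than a straight one. It remains to optimize the depth profile for a given travel time.

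\subsubsection*{Lower bounds}

We superpose reproducing kernels along a segment to get a function whose potential has the optimal profile and which vanishes at the end of the segment. Its Cameron--Martin norm is at most $1$. The whole cost therefore comes from making the noise small near the segment. We compute this cost by a Fourier expansion, as is done for a fixed interval in \cite{AILZ}.

\subsection{Proofs of Theorems~\ref{diam_thm} and \ref{dist_thm}}

\begin{proof}[Proof of Theorem~\ref{diam_thm}]
Basins are open, so $\{Z_R>0\}\subseteq\{X>R\}\subseteq\{Z_{R/2}>0\}$. Apply Theorem~\ref{main_thm}(b) with $s=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dist_thm}]
By Lemma~\ref{transport_lemma} below, $\P(Y>R)=\E Z_R/\pi$. Fix $\eta>0$ and an integer $K$, and put $s_k=k\eta R^{8/5}$. Then
\[
\max_{1\le k\le K}e^{-s_k}\P(Z_R>e^{-s_k})\le\E Z_R\le \pi\sum_{k=0}^{K-1}e^{-s_k}\P(Z_R>e^{-s_{k+1}})+e^{-s_K}.
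\]
Write $\kappa=\frac{5\sqrt{10}}{6\pi}$. We apply Theorem~\ref{main_thm}(a) and let $R\to\infty$, then $K\to\infty$, then $\eta\to0$. This gives
\[
-R^{-8/5}\log\E Z_R\longrightarrow\min_{\sigma>0}\big(\sigma+\kappa\sigma^{-3/2}\big)=\frac53\Big(\frac{3\kappa}2\Big)^{2/5}=\frac53\Big(\frac{125}{8\pi^2}\Big)^{1/5}.\qedhere
\]
\end{proof}

\section{Notation and background}

The letters $C,c$ denote positive constants which may change from line to line. They are absolute unless a dependence is indicated. The parameter $R$ is always assumed large. We write $z=x+iy$, identify vectors with complex numbers, and let $dA$ be area measure. Two constants recur:
\[
\chi:=\frac8{3\pi},\qquad J:=\frac{5\sqrt5}{32}.\qquad\text{Note that }\ 2^{3/2}\chi J=\frac{5\sqrt{10}}{6\pi}.
\]

For $w\in\C$, the function $T_wf(z):=f(z+w)e^{-z\bar w-|w|^2/2}$ has the same law as $f$, and its potential is $U(z+w)$. Define
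\[
\Phi(z):=f(z)e^{-|z|^2/2},\qquad G(z):=\big(f'(z)-\bar zf(z)\big)e^{-|z|^2/2}.
\]
Then $|\Phi|=e^U$, and $|G|=|\nabla e^U|$ away from the zeros. From $\E f(z)\overline{f(w)}=e^{z\bar w}$ we get
\begin{equation}\label{cov}
|\E\Phi(z)\overline{\Phi(w)}|=e^{-|z-w|^2/2},\qquad |\E G(z)\overline{G(w)}|=\big|1-|z-w|^2\big|e^{-|z-w|^2/2}.
\end{equation}
Replacing $f$ by $T_wf$ translates $\Phi$ and $G$ and multiplies them by deterministic factors of modulus one. Rotations act in a similar way. Hence the covariance determinants of $(\Phi(z_j))_j$ and of $(G(z_j))_j$ are invariant under rigid motions of the points. Cauchy's estimates for $T_wf$ give
\begin{equation}\label{lip}
|\Phi|\le H\text{ on }D(w,3)\ \Longrightarrow\ |G|\le CH\text{ and $|G|$ is $CH$-Lipschitz on }D(w,2).
\end{equation}

Away from the zeros, $-\nabla U$ has divergence $2$. By Liouville's theorem, flowing for time $t$ multiplies areas by $e^{2t}$ as long as no zero is reached. In particular,
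\begin{equation}\label{liouville}
\area\{z\in B(a):\ z\text{ needs time more than $t$ to reach }a\}\le\pi e^{-2t}.
\end{equation}
The Cauchy--Schwarz inequality shows that along any gradient curve
\begin{equation}\label{timepot}
(\text{length})^2\le(\text{travel time})\cdot(\text{drop of }U).
\end{equation}
Both facts are used in the same way in \cite{NSV} and \cite{CPPR2}.

\begin{lemma}\label{transport_lemma}
Let $Q$ be a unit square and let $Z_R(a):=\area(B(a)\setminus D(a,R))$. Then for $v\ge0$
\[
\P(Z_R>v)=\pi\,\E\#\{a\in Q:\ f(a)=0,\ Z_R(a)>v\},\qquad \P(Y>R)=\E Z_R/\pi.
\]
\end{lemma}
\begin{proof}
Tile the plane by translates of $Q$. Let a tile $Q'$ send to a tile $Q''$ the area of $\{z\in Q':\psi(z)\in Q'',\ Z_R(\psi(z))>v\}$. By invariance, the expected amounts sent and received by $Q$ are equal. This is the first identity. Using instead the condition $|z-\psi(z)|>R$ gives $\P(Y>R)=\E\sum_{a\in Q}Z_R(a)$. This equals $\E Z_R/\pi$, by integrating the first identity over $v$.
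\end{proof}

A curve {\bf crosses} an annulus if it meets both boundary circles. Suppose that a curve crosses $\{r\le|z|\le r+w\}$. Orient it outward, let $p$ be its last point on the inner circle before it reaches the outer one, and follow it until it is at distance $w$ from $p$. We obtain an arc which lies in the annulus and in $D(p,w)$, and which joins $p$ to $\partial D(p,w)$. We call it the {\bf crossing arc}.

We use two results from the literature.
\begin{itemize}
\item \emph{Beurling's estimate} \cite[Chapter III.9]{GM}. If a curve $\gamma$ joins $0$ to the unit circle, then the harmonic measure of the unit circle in the unit disc minus $\gamma$, seen from $z$, is at most $C\sqrt{|z|}$.
\item \emph{The Gaussian correlation inequality} \cite{Roy}. A centered Gaussian measure $\mu$ on $\R^n$ satisfies $\mu(A\cap B)\ge\mu(A)\mu(B)$ for closed symmetric convex sets $A,B$. By approximation, it applies to events which bound the moduli of jointly Gaussian, centered, continuous fields on compact sets.
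\end{itemize}

\section{Deviation estimates}

\subsection{Large values}

For a unit square $Q$ of the grid $\Z^2$ put $H_Q:=\max_Q|\Phi|$.

\begin{lemma}\label{large_lemma}
(i) With probability at least $1-e^{-R^5}$ we have $|\Phi|\le R^3$ on $D(0,2R)$.

(ii) With probability at least $1-e^{-R^{1.02}}$ we have $|\Phi|\le CR^{0.51}$ on $D(0,2R)$, and at most $CR^{0.98}$ of the squares meeting this disc have $H_Q>R^{0.02}$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be a finite set of squares and let $E$ be the $1$-neighborhood of their union. Subharmonicity of $|T_wf|^2$ gives $|\Phi(w)|^2\le C\int_{D(w,1)}|\Phi|^2dA$. Hence $\sum_{Q\in\mathcal S}H_Q^2\le C\int_E|\Phi|^2dA$.

The functions $z^ke^{-|z|^2/2}/\sqrt{\pi k!}$ are orthonormal in $L^2(\C)$. So $\frac1\pi\int_E|\Phi|^2dA$ is a quadratic form in $(\xi_k)$ whose eigenvalues $\lambda_i$ lie in $[0,1]$ and sum to $\area(E)/\pi$. Its exponential moment of order $\frac12$ is $\prod_i(1-\lambda_i/2)^{-1}\le e^{\area(E)/\pi}$. Therefore
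\[
\P\Big(\sum_{Q\in\mathcal S}H_Q^2>C(|\mathcal S|+u)\Big)\le e^{-u},\qquad u>0.
\]
For (i), apply this to single squares with $u=2R^5$. For (ii), take $u=2R^{1.02}$ and use a union bound over the at most $e^{CR\log R}$ sets of at most $R$ squares meeting $D(0,2R)$. With the stated probability, each such set has $\sum H_Q^2\le CR^{1.02}$. Both assertions of (ii) follow.
\end{proof}

\subsection{Small values}

The next lemma lets us treat distant groups of sample points as if they were independent.

\begin{lemma}\label{small_lemma}
Let $\zeta_1,\ldots,\zeta_N$ be complex linear functionals of $(\xi_k)$ and let $\eps_1,\ldots,\eps_N>0$. Partition the indices into blocks $I$, and suppose that $|\E\zeta_j\bar\zeta_k|\le\eps_j\eps_k/N$ whenever $j$ and $k$ are in different blocks. Then
\[
\P(|\zeta_j|\le\eps_j\text{ for all }j)\le\prod_I\frac{\prod_{j\in I}(e\,\eps_j^2)}{\det\Cov(\zeta_j)_{j\in I}}.
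\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be the covariance matrix of $(\zeta_j/\eps_j)$ and let $\Gamma_0$ be its block diagonal part. The probability is at most
\[
e^N\,\E\exp\Big(-\sum_j|\zeta_j/\eps_j|^2\Big)=\frac{e^N}{\det(\mathrm{Id}+\Gamma)}.
\]
By assumption $\Gamma-\Gamma_0$ has operator norm at most $1$. So $\mathrm{Id}+\Gamma\ge\Gamma_0$, and $\det(\mathrm{Id}+\Gamma)\ge\det\Gamma_0$.
\end{proof}

\subsection{Covariance determinants}

We use three standard facts. First, discarding some of the $\xi_k$ can only decrease a covariance determinant. Second, by the inequalities of Fischer and Hadamard, appending variables of variance $1$ can only decrease it. Third,
\begin{equation}\label{barnes}
\log\prod_{k<N}k!=\tfrac12N^2\log N-\tfrac34N^2+O(N\log N).
\end{equation}

\begin{lemma}\label{detG_lemma}
Let $n\ge2$, and suppose that $z_0,\ldots,z_{n-1}$ satisfy $|z_j-z_0|\le2\sqrt n$ and $|z_j-z_k|\ge|j-k|/(2\sqrt n)$. Then $\det\Cov(G(z_j))_j\ge e^{-Cn^2}$.
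\end{lemma}
\begin{proof}
We may assume that $z_0=0$. Append the variables $\Phi(z_j)$. The pair $(\Phi(z),G(z))$ is the image of $(f(z),f'(z))$ under a triangular matrix of determinant $e^{-|z|^2}$. Keeping only $\xi_0,\ldots,\xi_{2n-1}$ leaves a confluent Vandermonde determinant, so
\[
\det\Cov(G(z_j))_j\ge e^{-2\sum_j|z_j|^2}\,\frac{\prod_{j<k}|z_j-z_k|^8}{\prod_{k<2n}k!}.
\]
The first factor is at least $e^{-8n^2}$. Also
\[
\prod_{j<k}|z_j-z_k|\ge(2\sqrt n)^{-n(n-1)/2}\prod_{k<n}k!\ge\exp\big(\tfrac14n^2\log n-Cn^2\big).
\]
By \eqref{barnes} the denominator is at most $\exp(2n^2\log n+Cn^2)$. The terms of order $n^2\log n$ cancel.
\end{proof}

For $\Phi$ we need the sharp constant. Note that the imaginary parts of the points in the next lemma may vary arbitrarily from one point to the next.

\begin{lemma}\label{detPhi_lemma}
Fix $L\ge1$. For large $m$ put $\delta=\pi/(2\sqrt m)$ and $n=\lfloor L\sqrt m/\delta\rfloor$. If $z_1,\ldots,z_n$ satisfy $|z_j|\le(L+1)\sqrt m$ and $|\re z_j-j\delta|\le\delta/10$, then
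\[
\log\det\Cov(\Phi(z_j))_j\ge-\tfrac23mn-C(L)m\log m.
\]
\end{lemma}
\begin{proof}
Implied constants may depend on $L$. Let $N=\lceil(L+3)^2m\rceil$ and $D=D(0,\sqrt N)$. Let $Q_j$ be the rectangle of width $\delta$ and height $2\sqrt m$ centered at $j\delta+i\im z_j$. These rectangles have area $\pi$ and disjoint interiors, and they lie in $D$. So $\Omega:=D\setminus\bigcup_jQ_j$ has area $\pi(N-n)$.

Choose $z_{n+1},\ldots,z_N$ independently and uniformly in $\Omega$, append the corresponding values of $\Phi$, and keep only $\xi_0,\ldots,\xi_{N-1}$. For every choice of the new points,
\begin{equation}\label{vander}
\log\det\Cov(\Phi(z_j))_{j\le n}\ge\sum_{j\ne k\le N}\log|z_j-z_k|-\sum_{j\le N}|z_j|^2-\log\prod_{k<N}k!.
\end{equation}
Let $\sigma_j$ be the uniform probability measure on the horizontal midline of $Q_j$. Put $\mu=\sum_j\sigma_j+\frac1\pi1_\Omega\,dA$ and
\[
\mathcal I(\mu):=\iint\log|u-v|\,d\mu(u)\,d\mu(v)-\int|u|^2d\mu(u).
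\]
We claim that the expectation of the first two terms on the right of \eqref{vander} is at least $\mathcal I(\mu)-O(m\log m)$. There are three kinds of terms to compare.
\begin{enumerate}
\item For $j\ne k\le n$ we have $|z_j-z_k|\ge0.8|j-k|\delta$, and $\sigma_j$ is supported within distance $\delta$ of $z_j$. Hence $\iint\log|u-v|\,d\sigma_jd\sigma_k\le\log|z_j-z_k|+C/|j-k|$. The errors sum to $O(n\log n)$, and the terms with $j=k$ are negative.
\item The functions $|z|^2$ and $\int_\Omega\log|z-v|\,dA(v)$ are $O(\sqrt m)$-Lipschitz on $D$. So replacing $z_j$ by $\sigma_j$ in the terms involving them costs $O(1)$ for each $j$.
\item Pairs of random points contribute $1-\frac1{N-n}$ times the corresponding double integral, which is $O(N^2\log N)$. The error is $O(N\log N)$.
\end{enumerate}
This proves the claim.

Now write $\mu=\mu_0+\nu$ with $\mu_0=\frac1\pi1_D\,dA$. The signed measure $\nu$ has total mass $0$, and on $D$ the logarithmic potential of $\mu_0$ is $|z|^2/2$ plus a constant. So the terms of $\mathcal I(\mu)$ which are linear in $\nu$ vanish. With $p:=\log|\cdot|*\nu$ we obtain
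\[
\mathcal I(\mu)=\mathcal I(\mu_0)-\frac1{2\pi}\int|\nabla p|^2dA,\qquad\mathcal I(\mu_0)=\tfrac12N^2\log N-\tfrac34N^2.
\]
By \eqref{barnes}, $\mathcal I(\mu_0)$ cancels the last term of \eqref{vander} up to $O(m\log m)$.

Finally, let $W$ be the vertical vector field which vanishes outside the rectangles and whose second component on $Q_j$ is
\[
2\,\mathrm{sign}(y-\im z_j)\,\big(\sqrt m-|y-\im z_j|\big).
\]
Since $4\sqrt m=2\pi/\delta$, we have $\operatorname{div}W=2\pi\nu=\Delta p$. Thus $\nabla p$ is the orthogonal projection of $W$ onto gradient fields, and
\[
\frac1{2\pi}\int|\nabla p|^2dA\le\frac1{2\pi}\int|W|^2dA=\frac1{2\pi}\cdot n\delta\cdot\frac83m^{3/2}=\frac23mn.\qedhere
\]
\end{proof}

\section{Proof of the main theorem - upper bound}

The upper bounds rest on two propositions, one for each of the costs described in the introduction, and on an elementary inequality.

\begin{proposition}\label{long_prop}
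The probability that some gradient curve crosses $\{1\le|z|\le R\}$ is at most $\exp(-cR(\log R)^{3/2})$.
\end{proposition}

\begin{proposition}\label{valley_prop}
Fix an integer $K$ and numbers $\beta_1,\ldots,\beta_K\ge0$, not all zero. Let $M=M(R)$ satisfy $M/\log R\to\infty$ and $M/R^2\to0$. Consider the event that, for each $k$ with $\beta_k>0$, the annulus $\{(k-1)R/K\le|z|\le kR/K\}$ is crossed by a curve on which $U\le-\beta_kM$. Its probability is at most
\[
\exp\Big(-(\chi-o(1))\,RM^{3/2}\cdot\frac1K\sum_k\beta_k^{3/2}\Big).
\]
\end{proposition}

\begin{lemma}\label{profile_lemma}
Let $\varphi\ge0$ be continuous and piecewise $C^1$ on $[0,L]$, with $\varphi'>0$ and $\int_0^L1/\varphi'\le t$. Then $\int_0^L\varphi^{3/2}\ge JL^4t^{-3/2}$.

Conversely, for every $\eta>0$ there is $\varphi\in C^2[0,1]$ with $\varphi>0$, $\varphi'>0$, $\int_0^11/\varphi'<1$ and $\int_0^1\varphi^{3/2}\le J+\eta$.
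\end{lemma}
\begin{proof}
Let $\mu=5L^2/(4t)$. By Cauchy--Schwarz,
\[
\mu^{3/2}L-\int\varphi^{3/2}\le\Big(t\int(\mu^{3/2}-\varphi^{3/2})_+^2\,\varphi'\Big)^{1/2}\le\Big(\frac9{20}t\mu^4\Big)^{1/2}=\frac34\mu^{3/2}L.
\]
So $\int\varphi^{3/2}\ge\frac14\mu^{3/2}L=JL^4t^{-3/2}$.

For the converse take $\mu=5/4$, and let $\varphi_0:[0,1]\to[0,\mu]$ be the inverse of the function
\[
v\mapsto\tfrac53\mu^{-5/2}\int_0^v(\mu^{3/2}-u^{3/2})\,du.
\]
Then $\varphi_0\in C^2[0,1)$, $\int1/\varphi_0'=1$ and $\int\varphi_0^{3/2}=J$. The function $\theta+(1-\theta)^{-2}\varphi_0((1-\theta)x)$ has the required properties for small $\theta>0$.
\end{proof}

We deduce the upper bounds now and prove the two propositions afterwards.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main_thm}]
{\bf Part (b):} Suppose that $Z_R>0$. If $Y>R$, then the trajectory of $0$ crosses $\{1\le|z|\le R\}$. Otherwise $\psi(0)$ is at distance less than $1$ from one of $CR^2$ points $o\in\Z^2$, and some gradient curve crosses $\{1\le|z-o|\le R-1\}$. Proposition~\ref{long_prop} and a union bound complete the proof.

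{\bf Part (a):} Let $t=(s+\log\pi)/2$. If $Z_R>e^{-s}$, then by \eqref{liouville} some point outside $D(\psi(0),R)$ reaches $\psi(0)$ in time at most $t$. By Proposition~\ref{long_prop}, $\P(Y>R^5)\le e^{-R^5}$, which is negligible. So we may assume that $\psi(0)$ is at distance less than $1$ from one of $CR^{10}$ lattice points. After a union bound, a translation, and renaming $R-1$ as $R$, it suffices to show that the event
\[
\mathcal E:=\{\text{a gradient curve runs from $\{|z|=R\}$ to $\{|z|=1\}$ in time at most $t$}\}
\]
has probability at most $\exp(-(\chi J-o(1))RM^{3/2})$, where $M:=R^2/t$. This $M$ satisfies the hypotheses of Proposition~\ref{valley_prop}. By Lemma~\ref{large_lemma}(i) we may assume that $U\le3\log R$ on $D(0,2R)$.

Fix a large $K$ and suppose that $\mathcal E$ occurs. For $1\le k\le K$ let $m_k$ be the value of $-U$ at the last visit of the curve to the circle of radius $kR/K$. Then $m_1>\cdots>m_K\ge-3\log R$. For $k\ge2$, the annulus $\{(k-1)R/K\le|z|\le kR/K\}$ is crossed by a curve on which $U\le-m_k$. Moreover, \eqref{timepot} gives
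\[
\sum_{k=1}^{K-1}\frac{(R/K)^2}{m_k-m_{k+1}}\le t.
\]
Apply Lemma~\ref{profile_lemma} to the piecewise linear function which takes the value $m_k-m_K$ at the point $(K-k)R/K$, for $2\le k\le K$. Bounding this function on each interval by its larger endpoint value, we get
\begin{equation}\label{riemann}
\frac1K\sum_{k=2}^{K-1}\Big(\frac{m_k-m_K}M\Big)^{3/2}\ge J\Big(1-\frac2K\Big)^4.
\end{equation}
Put $\beta_1=\beta_K=0$. For $2\le k\le K-1$ let $\beta_k$ be the largest element of $\{0,\frac1K,\frac2K,\ldots,K\}$ not exceeding $\max(m_k,0)/M$. If some $\beta_k$ equals $K$, then $\frac1K\sum\beta_k^{3/2}\ge J$. If not, then $\beta_k\ge(m_k-m_K)/M-2/K$ for these $k$ once $R$ is large. In that case \eqref{riemann} and Minkowski's inequality give $\frac1K\sum\beta_k^{3/2}\ge J-C/K$.

In both cases the event of Proposition~\ref{valley_prop} occurs for the vector $(\beta_k)$. The number of possible vectors depends only on $K$. We let $R\to\infty$ and then $K\to\infty$.
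\end{proof}

\subsection{The probability of a long gradient curve}

\begin{proof}[Proof of Proposition~\ref{long_prop}]
Let $\ell=\log R$ and $n=\lfloor b\ell\rfloor$, where $0<b<1$ is a small absolute constant chosen below. Consider the annuli
\[
A_i:=\{10i\sqrt\ell\le|z|\le10i\sqrt\ell+\sqrt n\},\qquad1\le i\le R/(20\sqrt\ell).
\]
We may assume that the conclusions of Lemma~\ref{large_lemma}(ii) hold, since $e^{-R^{1.02}}$ is negligible.

{\bf Most crossing arcs are slow.} Suppose that a gradient curve $\gamma$ crosses $\{1\le|z|\le R\}$. Passing to a subarc, we may assume that it lies in $D(0,R)$. Let $\gamma_i$ be its crossing arc in $A_i$, with initial point $p_i$. Along $\gamma$ the function $e^U$ is monotone, and its derivative with respect to arc length has modulus $|G|$. Hence
\[
\sum_i\int_{\gamma_i}|G|\,|dz|\le\max_{D(0,R)}|\Phi|\le CR^{0.51}.
\]
Call $i$ \emph{good} if $\int_{\gamma_i}|G|\,|dz|\le R^{-0.48}$ and $|\Phi|\le R^{0.02}$ within distance $3$ of $A_i$. The first condition fails for at most $CR^{0.99}$ indices and the second for at most $CR^{0.98}$. So at least $q:=\lfloor R/(50\sqrt\ell)\rfloor$ indices are good.

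Let $i$ be good and let $z\in\gamma_i$. By \eqref{lip}, on $D(z,2)$ the function $|G|$ is bounded by $\Lambda:=CR^{0.02}$ and is $\Lambda$-Lipschitz. Thus $|G|\ge|G(z)|/2$ on a subarc of $\gamma_i$ of length $|G(z)|/(2\Lambda)$. It follows that $|G(z)|^2\le4\Lambda R^{-0.48}$, that is,
\begin{equation}\label{slow}
|G|\le CR^{-0.23}\quad\text{on }\gamma_i.
\end{equation}

{\bf Discretization.} Put $\eta=R^{-1/4}$ and $\eps=R^{-1/5}$. For $0\le j<n$ pick a point of $\gamma_i$ at distance $j/\sqrt n$ from $p_i$, and let $z_j$ be a nearest point of the lattice $\eta\Z^2$. By \eqref{slow} and the Lipschitz bound, $|G(z_j)|\le\eps$. The tuple $(z_0,\ldots,z_{n-1})$ lies within distance $1$ of $A_i$ and satisfies
\begin{equation}\label{admissible}
\big||z_j-z_0|-j/\sqrt n\big|\le2\eta\qquad(0\le j<n).
\end{equation}
Call a tuple of lattice points \emph{admissible} if it satisfies \eqref{admissible} and lies within distance $1$ of one of the annuli. There are at most $R^3$ choices for $z_0$. Given $z_0$, each further point is confined to a ring of width $4\eta$ and radius at most $\sqrt n$. So the number of admissible tuples is at most
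\begin{equation}\label{count}
R^3\big(C\sqrt n/\eta\big)^n.
\end{equation}
Every admissible tuple satisfies the hypotheses of Lemma~\ref{detG_lemma}.

{\bf The union bound.} We have found $q$ admissible tuples, belonging to distinct annuli, with $|G|\le\eps$ at all their points. Fix such a family of tuples. Points of different tuples are at distance at least $8\sqrt\ell$. By \eqref{cov}, the corresponding covariances are at most $R^{-16}\le\eps^2/(nq)$. Lemmas~\ref{small_lemma} and \ref{detG_lemma} bound the probability for this family by $(e\eps^2e^{Cn})^{nq}$. By \eqref{count}, the sum over all families is at most
\[
\Big[R^3\big(C\sqrt n\,e^{Cn}\eps^2/\eta\big)^n\Big]^q.
\]
Here $\eps^2/\eta=R^{-0.15}$. Choose $b$ so that $e^{Cn}\le R^{0.04}$. The bound is then at most $(R^{3-n/10})^q\le\exp(-cq\ell^2)\le\exp(-cR\ell^{3/2})$.
\end{proof}

\subsection{The probability of a deep valley}

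\begin{proof}[Proof of Proposition~\ref{valley_prop}]
By Lemma~\ref{large_lemma}(i) we may assume that $U\le3\log R$ on $D(0,2R)$. Let $\beta=\max_k\beta_k$ and $\Lambda=4\sqrt{\beta+1}$, and fix a large $L$. For each $k$ with $\beta_k>0$, write $m=\beta_kM$. Inside the $k$-th annulus we place concentric annuli of width $L\sqrt m$, each followed by a gap of width $\Lambda\sqrt M$, and we call them \emph{windows}. Since $M=o(R^2)$, there is room for
\begin{equation}\label{windows}
(1-o(1))\frac{R/K}{L\sqrt m+\Lambda\sqrt M}
\end{equation}
windows.

Suppose that the event occurs. Consider one window and a crossing arc of it on which $U\le-m$. We first spread this bound to a neighborhood of the arc. Let $w$ be a point of the arc. The function $\log|T_wf(z)|=U(w+z)+|z|^2/2$ is subharmonic. It is at most $3\log R+1$ on the unit disc, and at most $-m+1$ on a curve joining $0$ to the unit circle. Beurling's estimate gives
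\[
U(w+z)\le-m+1+CM^{-1/2}(m+3\log R)=-(1-o(1))m\qquad\text{for }|z|\le1/M.
\]

Let $\delta$ and $n$ be as in Lemma~\ref{detPhi_lemma}. After a rigid motion, the arc runs from $0$ to $L\sqrt m$ inside $D(0,L\sqrt m)$. It therefore contains points with real parts $\delta,2\delta,\ldots,n\delta$. Returning to the original coordinates, replace each of these by a nearest point of $M^{-1}\Z^2$. We obtain $n$ lattice points within distance $1$ of the window. They satisfy the hypotheses of Lemma~\ref{detPhi_lemma} up to a rigid motion, and $|\Phi|\le e^{-(1-o(1))m}$ at each of them. The number of possible tuples is at most $R^{Cn}=e^{o(m^2)}$, because $n=O(m)$ and $\log R=o(m)$.

Fix one such tuple in every window. Points of different tuples are at distance at least $\Lambda\sqrt M-2$, so by \eqref{cov} their covariances are at most $e^{-7(\beta+1)M}$. All thresholds are at least $e^{-\beta M}$, and the total number of points is $e^{o(M)}$. Hence Lemma~\ref{small_lemma} applies. By Lemma~\ref{detPhi_lemma}, and including the union bound over tuples, each window contributes a factor of at most
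\[
\exp\big(-2mn+\tfrac23mn+o(m^2)\big)=\exp\big(-(\chi-o(1))\,L\sqrt m\cdot m^{3/2}\big),
\]
where we used $n=(2/\pi+o(1))Lm$. Multiply these factors using \eqref{windows}. Then let $R\to\infty$ and finally $L\to\infty$.
\end{proof}

\section{Small ball estimate in a strip}

Let $F(z):=f(z)e^{-z^2/2}$, so that
\begin{equation}\label{UF}
U(z)=\log|F(z)|-y^2.
\end{equation}
The covariance of $F$ is $e^{-(z-\bar w)^2/2}$. In particular, its law is invariant under real translations. We show that the cost in Proposition~\ref{valley_prop} is attained along a straight line.

\begin{proposition}\label{ball_prop}
If $m\to\infty$ and $T/\sqrt m\to\infty$, then
\[
\P\big(|F|\le Te^{-m}\text{ on }[0,T]\times[-1,1]\big)\ge\exp\big(-(\chi+o(1))Tm^{3/2}\big).
\]
\end{proposition}
\begin{proof}
Denote the rectangle by $S$. Comparing covariances, we may represent $F$ through a complex white noise $\mathcal W$ on $\R$:
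\[
F(z)=(2/\pi)^{1/4}\int_\R e^{-(z-u)^2}d\mathcal W(u).
\]
Let $I=[-2\sqrt m,T+2\sqrt m]$, and let $F_{\rm per}$ be given by the same formula with $\mathcal W$ replaced by the periodic extension of $\mathcal W|_I$. Only points $u\notin I$ contribute to the difference, so $\E|F-F_{\rm per}|^2\le Ce^{-7m}$ within distance $1$ of $S$. By subharmonicity, $\E\max_S|F-F_{\rm per}|^2\le CTe^{-7m}$. Hence
\begin{equation}\label{e1}
\P\big(\max_S|F-F_{\rm per}|\le Te^{-m}/3\big)\ge\tfrac12.
\end{equation}

Expanding $\mathcal W|_I$ in a Fourier series gives
\[
F_{\rm per}(z)=(2\pi)^{1/4}|I|^{-1/2}\sum_{k\in(2\pi/|I|)\Z}\zeta_k\,e^{-k^2/4}e^{ikz},
\]
with independent standard complex Gaussians $\zeta_k$. Put $m'=m+3\sqrt m$, and split the sum into a low part, $|k|\le2\sqrt{m'}$, and a high part. The expected maximum of the modulus of the high part on $S$ is at most $C\sqrt Te^{-m'+2\sqrt{m'}}$. So this maximum is at most $Te^{-m}/3$ with probability at least $\frac12$.

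Suppose that $|\zeta_k|\le e^{k^2/4-m'}$ for all $|k|\le2\sqrt{m'}$. Then on $S$ the low part is at most $C\sqrt{Tm'}e^{-m'+2\sqrt{m'}}\le Te^{-m}/3$ in modulus. Since $\P(|\zeta_k|\le r)\ge r^2/2$ for $r\le1$, this event has probability at least
\[
\exp\Big(-(1+o(1))\frac{|I|}{2\pi}\int_{-2\sqrt{m'}}^{2\sqrt{m'}}\Big(2m'-\frac{k^2}2\Big)dk\Big)=\exp\big(-(\chi+o(1))Tm^{3/2}\big).
\]
We combine the last two events with the one in \eqref{e1} by the Gaussian correlation inequality.
\end{proof}

\section{Proof of the main theorem - lower bound}

A single construction serves both parts of the theorem.

\begin{proposition}\label{tube_prop}
For each $0<\eps\le\frac12$ there exists $C(\eps)$ such that for $R\ge C(\eps)$ and $\log R\le t\le R^2/\log R$,
\[
\P\big(Z_{(1-\eps)R}>R^{-40}e^{-2t}\big)\ge\exp\big(-(\chi J+\eps)R^4t^{-3/2}-C(\eps)R(\log R)^{3/2}\big).
\]
\end{proposition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main_thm}]
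For part (a), apply the proposition with $R/(1-\eps)$ in place of $R$ and with $t=(1-\eps)s/2$. The polynomial factor is absorbed because $s/\log R\to\infty$. The second term in the exponent is negligible because $s\log R/R^2\to0$. Now let $\eps\to0$. For part (b), apply the proposition with $\eps=\frac12$, with $2R$ in place of $R$, and with $t=\min(b,1)R^2/(4\log R)$.
\end{proof}

The rest of the section proves Proposition~\ref{tube_prop}. Constants may now depend on $\eps$. All $o(1)$ terms tend to zero as $R\to\infty$, uniformly in $t$.

\subsection{The model function}

Take $\varphi$ from the second part of Lemma~\ref{profile_lemma}, with $\eta=\eps/10$. Extend it to a nonnegative $C^2$ function on $\R$ such that $\varphi'$ and $\varphi''$ are bounded and $\varphi(u)\ge|u|-2$. Put
\[
M:=R^2/t,\qquad V(u):=M\varphi(u/R)+4\log R,\qquad A:=\sup|V'|\le CR/t,
\]
and define
\[
P(z):=\int_\R e^{-V(u)-(z-u)^2/2}du,\qquad f_0(z):=(R-z)P(z)e^{z^2/2}.
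\]
The Cameron--Martin norm associated with $f$ is $\|\sum c_kz^k/\sqrt{k!}\|^2=\sum|c_k|^2$. For real $u$, the function $(R-z)e^{zu-u^2/2}$ has norm $\sqrt{1+(R-u)^2}$. Therefore
\begin{equation}\label{norm}
\|f_0\|\le\int(1+|R-u|)e^{-V(u)}du\le1.
\end{equation}
By Jensen's inequality,
\begin{equation}\label{Plower}
P(x)\ge e^{-V(x)-A},\qquad x\in\R.
\end{equation}

Let $\langle\cdot\rangle_x$ denote the average over $u$ with respect to the probability density proportional to $e^{-V(u)-(x-u)^2/2}$. Integration by parts gives $\langle(u-x)(u-x+V'(u))\rangle_x=1$, and hence $\langle|u-x|\rangle_x\le1+A$. For $j=1,2,3$ consider the thin rectangles
\[
\Sigma_j:=[-j,R+j]\times[-jR^{-2},jR^{-2}].
\]
We have
\[
P(z)=e^{y^2/2}P(x)\langle e^{iy(u-x)}\rangle_x,\qquad P'(z)=e^{y^2/2}P(x)\langle(u-z)e^{iy(u-x)}\rangle_x.
\]
So $|P(z)/P(x)-1|\le\frac12$ on $\Sigma_3$, and $h:=\log P$ is holomorphic there. It satisfies $|h'|\le CR$ on $\Sigma_3$, and by Cauchy's estimate $|h'''|\le CR^5$ on $\Sigma_2$.

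On the real axis, $h''(x)+1$ is the variance of $u$ under $\langle\cdot\rangle_x$, and $-h'(x)=\langle V'(u)\rangle_x$. Since $|V''|\le C/t$, the last average differs from $V'(x)$ by at most $C(1+A)/t=o(R/t)$. Thus for $-1\le x\le R+1$,
\begin{equation}\label{hprops}
h''(x)\ge-1,\qquad v(x):=-h'(x)=(1+o(1))\frac Rt\,\varphi'(x/R).
\end{equation}

\subsection{Controlling the noise}

Let $\Omega$ be the event that
\[
|F(z)-(R-z)P(z)|\le R^{-100}P(x)\qquad\text{for all }z\in\Sigma_3.
\]
This event says that $f-f_0$ lies in a certain symmetric set. By the Cameron--Martin formula, Jensen's inequality and \eqref{norm},
\[
\P(\Omega)\ge e^{-1}\,\P\big(|F(z)|\le R^{-100}P(x)\text{ on }\Sigma_3\big).
\]
Divide $[-3,R+3]$ into $K$ intervals $I_k$ of length $T=(R+6)/K$, where $K=K(\eps)$ is large. Put
\[
m_k:=M\max_{x\in I_k}\varphi(x/R)+A+106\log R.
\]
By \eqref{Plower}, $R^{-100}P(x)\ge Te^{-m_k}$ on $I_k$. Also $m_k\to\infty$ and $T/\sqrt{m_k}\to\infty$. The Gaussian correlation inequality and Proposition~\ref{ball_prop} now give
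\begin{equation}\label{Omega}
\begin{split}
-\log\P(\Omega)&\le1+(\chi+o(1))\sum_kTm_k^{3/2}\\
&\le(\chi J+\eps)RM^{3/2}+C(\eps)R(\log R)^{3/2}.
\end{split}
\end{equation}
In the last step we used $A=o(M)$, the bound $\int_0^1\varphi^{3/2}\le J+\eps/10$, and the inequality $(a+b)^{3/2}\le(1+\eps/10)a^{3/2}+C(\eps)b^{3/2}$.

\subsection{The backward flow}

Assume that $\Omega$ occurs. On $\Sigma_3$ we can write $F(z)=P(z)(R-z+E(z))$, where $E$ is holomorphic and $|E|\le2R^{-100}$. By Rouch\'e's theorem, $f$ has a zero $a$ with $|a-R|\le3R^{-100}$. Then
\[
F(z)=(a-z)P(z)(1-E_1(z)),\qquad E_1(z):=\frac{E(z)-E(a)}{z-a}.
\]
Cauchy's estimates give $|E_1|+|E_1'|\le CR^{-96}$ on $\Sigma_1$. Using \eqref{UF} and expanding $h'$ around $x$, we find that on $\Sigma_1$
\begin{equation}\label{force}
-\nabla U(z)=\frac{a-z}{|a-z|^2}+v(x)+iy\,(2+h''(x))+O(R^5y^2+R^{-96}).
\end{equation}
The terms after the first are $O(R)$ in total, since $|h'|\le CR$. Put $\theta=R^{-10}$. Near $a$ the first term dominates, so $D(a,3\theta)\subseteq B(a)$.

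Use the coordinates $p=\re a-x$ and $q=y-\im a$, and consider the truncated cone
\[
\mathcal C:=\{\theta\le p\le R,\ |q|\le\theta p\}\subseteq\Sigma_1.
\]
It has two properties.
\begin{enumerate}
\item[(I)] \emph{The backward flow cannot leave through the sides of $\mathcal C$.} On the side $q=\theta p$ we have $\frac12R^{-20}\le y\le2R^{-9}$, so the error in \eqref{force} is $o(y)$. The first term of \eqref{force} is tangent to this side. By \eqref{hprops}, along the forward flow,
\[
\frac d{dt}(q-\theta p)=y(2+h''(x))+\theta v(x)+o(y)>0.
\]
The other side is treated in the same way.
\item[(II)] \emph{The horizontal speed in $\mathcal C$ is at least $(1-o(1))v(x)$.} Indeed, the first term of \eqref{force} has positive real part, the error is $O(R^{-13})$, and $v\ge cR/t\ge c/R$. Where $p>(1-\eps)R$, the horizontal speed is also at most $CR/t$.
\end{enumerate}

The set $S:=\mathcal C\cap\{p\le2\theta\}$ has area $3R^{-30}$ and lies in $B(a)$. By (I) and (II), the backward trajectory of each point of $S$ stays in $\mathcal C$ until it reaches $p=R$. By \eqref{hprops}, this takes time at most $(1+o(1))\,t\int_0^11/\varphi'$, which is less than $t$. On the way, the trajectory spends time at least $ct\ge2$ in the region $p>(1-\eps)R$. So it lies in that region at some integer time $k\le t$.

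The same $k$ works for a subset of $S$ of area at least $3R^{-30}/(t+1)$. The image of this subset under the backward flow for time $k$ lies in $B(a)\setminus D(a,(1-\eps)R)$. By Liouville's theorem,
\[
Z_{(1-\eps)R}(a)\ge\frac{3R^{-30}}{t+1}\,e^{-2t}>R^{-40}e^{-2t}.
\]
Lemma~\ref{transport_lemma}, applied to the unit square centered at $R$, now gives
\[
\P\big(Z_{(1-\eps)R}>R^{-40}e^{-2t}\big)\ge\P(\Omega).
\]
Together with \eqref{Omega}, this proves Proposition~\ref{tube_prop}.\qed

\end{document}
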